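\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Tuning ordered smoothers without chaining]{Tuning Tikhonov regularizers and other ordered smoothers at no cost: a proof without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellec and Yang proved that $Q$-aggregation of ordered linear smoothers, such as Tikhonov regularizers with a common penalty matrix, attains the risk of the best smoother up to $C\sigma^2$, however many smoothers there are. Their argument combines generic chaining, concentration of suprema of Gaussian and quadratic processes, and slicing. We give a short proof that uses none of these tools. The ordering of the smoothers makes certain exponential tilts of the noise stochastically increasing, and a telescoping sum turns this into a maximal inequality. What remains is to compute two one-dimensional Gaussian integrals. The constants are explicit: the regret is at most $43\sigma^2$, and the excess loss exceeds $25\sigma^2x$ with probability at most $4e^{-x}$. The same inequality also yields the extension to several penalty matrices.
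\end{abstract}

\maketitle

\section{Introduction}

Let $y\in\R^n$ be a response vector, $X\in\R^{n\times p}$ a deterministic design, and $K\in\R^{p\times p}$ a positive definite matrix. Tikhonov regularization with parameter $\lambda\ge0$ returns
\[
\hat w(K,\lambda)\in\argmin_{w\in\R^p}\big(\|Xw-y\|^2+\lambda w^TKw\big).
\]
In practice $\lambda$ is tuned on the data over some grid. Bellec and Yang \cite{BY} showed that the price of this tuning can be made independent of the grid. This note gives an elementary proof of their theorem.

\subsection*{Problem statement.}
We observe
\begin{equation}\label{model}
y=\mu+\eps,\qquad \eps\sim N(0,\sigma^2I_n),
\end{equation}
where $\mu\in\R^n$ is unknown and $\sigma>0$ is known. Given deterministic $n\times n$ matrices $A_1,\dots,A_M$, the \emph{regret} of an estimator $\hat y$ is
\[
\E\|\hat y-\mu\|^2-R^*,\qquad\text{where}\quad R^*=\min_{1\le j\le M}\E\|A_jy-\mu\|^2 .
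\]
The aim is a bound on the regret that involves neither $M$ nor $R^*$.

\subsection*{Ordered linear smoothers.}
The relevant structure was identified by Kneip \cite{Kneip}. Write $A\preceq B$ when $B-A$ is positive semi-definite.

\begin{definition}\label{def:ordered}
A set of symmetric $n\times n$ matrices is a family of \emph{ordered linear smoothers} if (i) each member $A$ satisfies $0\preceq A\preceq I_n$, (ii) any two members commute, and (iii) any two members are comparable for $\preceq$.
\end{definition}

Commuting symmetric matrices share an orthonormal eigenbasis. In that basis, and after relabeling, a finite ordered family takes the form
\begin{equation}\label{diagonal}
A_j=\diag(a_{j1},\dots,a_{jn}),\qquad 0\le a_{1i}\le\dots\le a_{Mi}\le1\quad\text{for every }i.
\end{equation}
The maps $y\mapsto X\hat w(K,\lambda)$ with $K$ fixed are an example. They are diagonal in a basis of left singular vectors of $XK^{-1/2}$. If $s_i$ are the singular values, padded with zeros, the diagonal entries are $s_i^2/(s_i^2+\lambda)$, with $0/0=0$, and these are nonincreasing in $\lambda$.

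\subsection*{Overview of the literature.}
For ordered smoothers, Kneip \cite{Kneip} bounded the regret of the minimizer of Mallows' $C_p$ by $C(\sigma\sqrt{R^*}+\sigma^2)$. K\"unzel, Pollard and Yang \cite{KPY} reworked his proof as a chaining argument with stratification. Golubev \cite{Golubev} developed general bounds for \emph{ordered processes}, which are akin to Dudley's entropy bound. With their help, Chernousova, Golubev and Krymova \cite{CGK} obtained a regret logarithmic in $R^*$ for exponential weights, under an additional condition on the family.

Without any ordering, a regret of order $\sigma^2\log M$ is achieved by $Q$-aggregation \cite{Rigollet,DRZ,DRXZ}; see Bellec \cite{Bellec} for linear estimators of bounded operator norm.

The closest work is \cite{BY}, where the regret of $Q$-aggregation over an ordered family is shown to be at most $C\sigma^2$. That proof starts from a deterministic inequality of \cite{Bellec} and splits the resulting process into a Gaussian and a quadratic part. It then estimates Talagrand's functionals $\gamma_1$ and $\gamma_2$ of the family. The Gaussian part is handled by generic chaining and Gaussian concentration. The quadratic part is handled by the Hanson--Wright inequality, mixed-tail chaining, and a concentration inequality for suprema of quadratic forms. A slicing argument assembles the local bounds.

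\subsection*{Monotonicity makes chaining unnecessary.}
We keep the deterministic inequality and the split into two parts, and replace all later steps by Lemma~\ref{lem:maximal}. That lemma says that if $\xi$ has independent coordinates and $0\le v_1\le v_2\le\cdots$ coordinatewise, then the Chernoff bound for a single $v_j^T\xi$ holds for all $j$ simultaneously, at no extra cost.

When the smoothers are nested projections, the processes in question have independent increments, and this is Ville's inequality \cite{Ville}. For Ridge regression every coordinate moves at every step, and the martingale property is lost. However, Ville's first-passage argument needs only an inequality in place of the martingale identity, and monotonicity supplies it. This principle is due to Newman and Wright \cite{NW}, who extended Doob's maximal inequality to sums of associated variables and to demimartingales. Lemma~\ref{lem:maximal} is an instance of it for likelihood ratios, and we prove it directly. Our contribution is the observation that it applies to ordered smoothers and gives the whole theorem.

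\subsection*{Notation.}
We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Inequalities between vectors are coordinatewise. A set $U\subset\R^n$ is \emph{increasing} if $z\in U$ and $z\le z'$ imply $z'\in U$.

\section{The estimator}

The estimator is the one analyzed in \cite{Bellec,BY}. Let $\Lambda_M$ be the simplex in $\R^M$, with vertices $e_1,\dots,e_M$. Put $A_\theta=\sum_j\theta_jA_j$ and $C_p(A)=\|Ay-y\|^2+2\sigma^2\trace A$. The $Q$-aggregate is $A_{\hat\theta}y$, where
\begin{equation}\label{Q}
\hat\theta\in\argmin_{\theta\in\Lambda_M}H(\theta),\qquad
H(\theta)=C_p(A_\theta)+\frac12\sum_{j=1}^M\theta_j\|(A_j-A_\theta)y\|^2 .
\end{equation}
For $\theta\in\Lambda_M$ and $z\in\R^n$ we have the bias--variance identity
\begin{equation}\label{bv}
\sum_{j=1}^M\theta_j\|A_jy-z\|^2=\|A_\theta y-z\|^2+\sum_{j=1}^M\theta_j\|(A_j-A_\theta)y\|^2 .
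\end{equation}
Taking $z=y$ shows that
\begin{equation}\label{convex}
H(\theta)=\tfrac12\|A_\theta y-y\|^2+\sum_{j=1}^M\theta_j\Big(2\sigma^2\trace A_j+\tfrac12\|A_jy-y\|^2\Big).
\end{equation}
So \eqref{Q} is a convex quadratic program, and all its solutions give the same vector $A_{\hat\theta}y$.

\section{Constant regret for one ordered family}

\begin{theorem}\label{thm:main}
In the model \eqref{model}, let $A_1,\dots,A_M$ be ordered linear smoothers and let $\hat\theta$ solve \eqref{Q}. Then
\begin{equation}\label{main-mean}
\E\|A_{\hat\theta}y-\mu\|^2-\min_{1\le j\le M}\E\|A_jy-\mu\|^2\le25(1+\log2)\,\sigma^2\le43\,\sigma^2 .
\end{equation}
Moreover, for every fixed $k\in\{1,\dots,M\}$ and every $x>0$,
\begin{equation}\label{main-tail}
\Prob\Big\{\|A_{\hat\theta}y-\mu\|^2-\|A_ky-\mu\|^2\le25\,\sigma^2x\Big\}\ge1-4e^{-x}.
\end{equation}
\end{theorem}

Choosing for $k$ an index of minimal risk gives both assertions of \cite[Theorem 3.1]{BY}, with numerical values for the three absolute constants there. We have not tried to optimize these values. The example following \eqref{diagonal} gives the next statement.

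\begin{corollary}[Tikhonov regularizers]
Fix a positive definite $K$ and $\lambda_1,\dots,\lambda_M\ge0$. Define $A_j$ by $A_jy=X\hat w(K,\lambda_j)$, let $\hat\theta$ solve \eqref{Q}, and set $\tilde w=\sum_j\hat\theta_j\hat w(K,\lambda_j)$. Then $X\tilde w$ has regret at most $43\sigma^2$.
\end{corollary}

\section{Several ordered families or penalty matrices}

The method also recovers \cite[Theorem 4.1]{BY}. Here matrices from different families need not commute.

\begin{theorem}\label{thm:multi}
In the model \eqref{model}, suppose that $\{A_1,\dots,A_M\}$ is covered by $q$ families of ordered linear smoothers, and let $\hat\theta$ solve \eqref{Q}. Then the regret of $A_{\hat\theta}y$ is at most $204\,\sigma^2(\log q+14)$. Moreover, for every fixed $k\in\{1,\dots,M\}$ and every $x>0$,
\begin{equation}\label{multi-tail}
\Prob\Big\{\|A_{\hat\theta}y-\mu\|^2-\|A_ky-\mu\|^2\le204\,\sigma^2(x+\log q+13)\Big\}\ge1-e^{-x}.
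\end{equation}
\end{theorem}

This applies, for instance, to $q$ penalty matrices, each with its own finite grid of tuning parameters.

\section{Proofs}

Dividing $y$ and $\mu$ by $\sigma$ divides $H$ and all losses by $\sigma^2$, so we assume $\sigma=1$. For an $n\times n$ matrix $D$, put
\[
f(D)=2\eps^TDy-2\trace D-\tfrac12\|Dy\|^2 .
\]
The first lemma is due to Bellec \cite{Bellec} and is also the first step in \cite{BY}.

\begin{lemma}[Deterministic inequality]\label{lem:det}
For any matrices $A_1,\dots,A_M$ and any $k$,
\[
\|A_{\hat\theta}y-\mu\|^2-\|A_ky-\mu\|^2\le\max_{1\le j\le M}f(A_j-A_k).
\]
\end{lemma}

\begin{proof}
By \eqref{convex}, $H((1-t)\hat\theta+te_k)=H(\hat\theta)+\beta t+\frac12\|(A_k-A_{\hat\theta})y\|^2t^2$ for some $\beta$. Since $t=0$ is a minimizer on $[0,1]$, we have $\beta\ge0$. Take $t=1$ and use \eqref{bv} with $z=A_ky$:
\[
C_p(A_k)\ge H(\hat\theta)+\tfrac12\|(A_k-A_{\hat\theta})y\|^2
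=C_p(A_{\hat\theta})+\frac12\sum_j\hat\theta_j\|(A_j-A_k)y\|^2 .
\]
Up to a term that does not depend on $A$, $C_p(A)$ equals $\|Ay-\mu\|^2-2\eps^TAy+2\trace A$. The display therefore reads
$\|A_{\hat\theta}y-\mu\|^2-\|A_ky-\mu\|^2\le\sum_j\hat\theta_jf(A_j-A_k)$.
\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:maximal}
Let $\xi$ be a random vector in $\R^n$ with independent coordinates. Let $v_1\le\dots\le v_M$ be vectors in $\R^n$ with $v_k=0$ for some $k$, and let $c_1,\dots,c_M$ be reals with $\E e^{v_j^T\xi}\le e^{c_j}$. Then for all $x>0$,
\[
\Prob\Big\{\max_{1\le j\le M}(v_j^T\xi-c_j)>x\Big\}\le2e^{-x}.
\]
\end{lemma}

\begin{proof}
We show that the indices $j\ge k$ contribute at most $e^{-x}$. The indices $j\le k$ are then covered by changing the signs of $\xi$ and of the $v_j$. Let $P$ be the law of $\xi$, and let $P_j$ be the probability measure with density $e^{v_j^Tz}/\E e^{v_j^T\xi}$ with respect to $P$. We first check that
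\begin{equation}\label{monotone}
P_{j-1}(U)\le P_j(U)\qquad\text{for every increasing Borel set }U.
\end{equation}
Both measures are products. Since $v_j\ge v_{j-1}$, each marginal of $P_j$ has a nondecreasing density with respect to the corresponding marginal of $P_{j-1}$. The average of this density over a half-line $(-\infty,t]$ is at most its overall average, which is $1$, so the marginal of $P_j$ has the smaller distribution function. Applying the marginal quantile functions to the same $n$ independent uniform variables produces vectors $\zeta\le\zeta'$ with laws $P_{j-1}$ and $P_j$. This proves \eqref{monotone}.

For $j\ge k$ let
\[
U_j=\{z\in\R^n:\ v_l^Tz-c_l>x\ \text{ for some }k\le l\le j\}.
\]
These sets are nested, $U_k$ is empty because $c_k\ge0$, and each $U_j$ is increasing because $v_l\ge0$ for $l\ge k$. On $U_j\setminus U_{j-1}$ the density of $P_j$ is at least $e^{v_j^Tz-c_j}>e^x$. Hence, by \eqref{monotone},
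\[
e^xP(U_j\setminus U_{j-1})\le P_j(U_j)-P_j(U_{j-1})\le P_j(U_j)-P_{j-1}(U_{j-1}).
\]
Summing over $j=k+1,\dots,M$ gives $e^xP(U_M)\le P_M(U_M)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The law of $\eps$ is invariant under rotations, so we may assume \eqref{diagonal}. The numbers $d_{ji}=a_{ji}-a_{ki}$ lie in $[-1,1]$, are nondecreasing in $j$, and vanish at $j=k$. Substituting $y=\mu+\eps$ gives $f(A_j-A_k)=G_j+W_j$, where
\begin{equation}\label{split}
G_j=\sum_{i=1}^n\Big(g(d_{ji})\mu_i\eps_i-\tfrac12d_{ji}^2\mu_i^2\Big),\qquad
W_j=\sum_{i=1}^n\Big(h(d_{ji})\eps_i^2-2d_{ji}\Big),
\end{equation}
with $g(d)=2d-d^2$ and $h(d)=2d-d^2/2$. Both $g$ and $h$ are increasing on $[-1,1]$ and vanish at $0$. For $|d|\le1$,
\begin{align*}
\E\exp\big(g(d)\mu_i\eps_i/9\big)&=\exp\big(g(d)^2\mu_i^2/162\big)\le\exp\big(\tfrac12d^2\mu_i^2/9\big),\\
\E\exp\big(h(d)\eps_i^2/16\big)&=\big(1-d/4+d^2/16\big)^{-1/2}\le\exp(2d/16).
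\end{align*}
The first line uses $|g(d)|\le3|d|$. The second uses $e^{-u}\le1-u+u^2$ for $|u|\le1$, with $u=d/4$.

Apply Lemma~\ref{lem:maximal} once with $\xi_i=\mu_i\eps_i$, $v_{ji}=g(d_{ji})/9$, $c_j=\sum_id_{ji}^2\mu_i^2/18$, and once with $\xi_i=\eps_i^2$, $v_{ji}=h(d_{ji})/16$, $c_j=\sum_id_{ji}/8$. We obtain
\[
\Prob\Big\{\max_jG_j>9x\Big\}\le2e^{-x},\qquad
\Prob\Big\{\max_jW_j>16x\Big\}\le2e^{-x}.
\]
By Lemma~\ref{lem:det}, the excess loss is at most $\max_jG_j+\max_jW_j$, which proves \eqref{main-tail}. Since $\int_0^\infty\min(1,2e^{-x})\,dx=1+\log2$, this sum has expectation at most $(9+16)(1+\log2)$. As $k$ is arbitrary, \eqref{main-mean} follows.
\end{proof}

The main theorem is now proved; the rest of this section concerns only Theorem~\ref{thm:multi}. Define a norm on matrices by $\rho(D)^2=\E\|Dy\|^2=\|D\|_F^2+\|D\mu\|^2$.

\begin{lemma}\label{lem:aux}
Let $u>0$.
\begin{enumerate}
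\item[(a)] If $D$ is symmetric and $\|D\|_{op}\le1$, then $f(D)\le-\frac14\rho(D)^2+68u$ with probability at least $1-2e^{-u}$.
\item[(b)] If $T$ is a finite family of ordered linear smoothers and $B_0\in T$, then with probability at least $1-4e^{-u}$,
\[
-f(B_0-B)\le\tfrac34\rho(B_0-B)^2+68u\qquad\text{for all }B\in T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In an eigenbasis of a symmetric matrix $D$ with eigenvalues $d_i\in[-1,1]$, the expansion \eqref{split} becomes
\[
f(D)+\tfrac12\rho(D)^2=\sum_ig(d_i)\mu_i\eps_i+\sum_ih(d_i)(\eps_i^2-1).
\]
We have $|g(d)|\le3|d|$ and $|h(d)|\le\frac52|d|$ on $[-1,1]$, and $\log\E e^{t(\eps_i^2-1)}=-t-\frac12\log(1-2t)\le2t^2$ for $|t|\le\frac14$. So, for either sign,
\[
\log\E e^{\pm g(d_i)\mu_i\eps_i/18}\le\frac1{18}\cdot\frac{d_i^2\mu_i^2}4,\qquad
\log\E e^{\pm h(d_i)(\eps_i^2-1)/50}\le\frac1{50}\cdot\frac{d_i^2}4 .
\]
Markov's inequality, applied to the exponential of each of the two sums, gives (a), since $18+50=68$. For (b), the matrices $B_0-B$ share an eigenbasis, are totally ordered, and include $0$. Lemma~\ref{lem:maximal}, applied with $\xi_i=-\mu_i\eps_i$ and with $\xi_i=1-\eps_i^2$, thus shows that with probability at least $1-4e^{-u}$ all of them satisfy $-f(D)-\frac12\rho(D)^2\le\frac14\rho(D)^2+68u$.
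\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We may take the $q$ families to be nonempty subsets of $\{A_1,\dots,A_M\}$. Fix one of them, $F$, and let $B_*$ minimize $\rho(B-A_k)$ over $B\in F$. By the triangle inequality, $\rho(B-B_*)\le2\rho(B-A_k)$ for $B\in F$. As in \cite[Section 3.3]{KPY}, cover $F$ by the blocks
\[
T_m^\pm=\{B\in F:\ \pm(B-B_*)\succeq0,\ \ m\le\rho(B-B_*)^2<m+1\},\qquad m=0,1,2,\dots
\]
Consider a nonempty block $T=T_m^\pm$ and fix $B_0\in T$. In the eigenbasis of $F$ we have $\rho(\diag(d))^2=\sum_i(1+\mu_i^2)d_i^2$. Since any $B\in T$ is comparable with $B_0$, and $(s-t)^2\le s^2-t^2$ for $s\ge t\ge0$, it follows that
\[
\rho(B_0-B)^2\le\big|\rho(B-B_*)^2-\rho(B_0-B_*)^2\big|\le1 .
\]
The matrix $D=(B_0-A_k)/2$ is symmetric, with $\|D\|_{op}\le1$ and $\rho(D)^2\ge m/16$. It is the midpoint of $B-A_k$ and $B_0-B$, and $f$ is concave. Hence, by Lemma~\ref{lem:aux}, with probability at least $1-6e^{-u}$,
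\[
f(B-A_k)\le2f(D)-f(B_0-B)\le-\frac m{32}+\frac34+204u\qquad\text{for all }B\in T.
\]
Choose $u=x+\log q+12+m/6528$. As $6528=32\cdot204$, the right-hand side is at most $204(x+\log q+13)$. Summed over the blocks of all $q$ families, the failure probabilities total at most
\[
12\,e^{-x-12}\sum_{m\ge0}e^{-m/6528}\le12\cdot6529\,e^{-12}\,e^{-x}\le e^{-x}.
\]
Lemma~\ref{lem:det} now gives \eqref{multi-tail}, and integrating over $x$ gives the bound on the regret.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellec}
P.~C. Bellec.
Optimal bounds for aggregation of affine estimators.
\emph{Ann. Statist.} 46 (2018), 30--59.

\bibitem{BY}
P.~C. Bellec and D.~Yang.
The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers.
arXiv:1905.12517, 2019.

\bibitem{CGK}
E.~Chernousova, Yu.~Golubev and E.~Krymova.
Ordered smoothers with exponential weighting.
\emph{Electron. J. Stat.} 7 (2013). arXiv:1211.4207.

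\bibitem{DRXZ}
D.~Dai, P.~Rigollet, L.~Xia and T.~Zhang.
Aggregation of affine estimators.
\emph{Electron. J. Stat.} 8 (2014), 302--327.

\bibitem{DRZ}
D.~Dai, P.~Rigollet and T.~Zhang.
Deviation optimal learning using greedy $Q$-aggregation.
\emph{Ann. Statist.} 40 (2012), 1878--1905.

\bibitem{Golubev}
Yu.~Golubev.
On universal oracle inequalities related to high-dimensional linear models.
\emph{Ann. Statist.} 38 (2010). arXiv:1011.2378.

\bibitem{Kneip}
A.~Kneip.
Ordered linear smoothers.
\emph{Ann. Statist.} 22 (1994), 835--866.

\bibitem{KPY}
S.~R. K\"unzel, D.~Pollard and D.~Yang.
Remarks on Kneip's linear smoothers.
arXiv:1405.1744, 2014.

\bibitem{NW}
C.~M. Newman and A.~L. Wright.
Associated random variables and martingale inequalities.
\emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 361--371.

\bibitem{Rigollet}
P.~Rigollet.
Kullback--Leibler aggregation and misspecified generalized linear models.
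\emph{Ann. Statist.} 40 (2012), 639--665.

\bibitem{Ville}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, Paris, 1939.

\end{thebibliography}

\end{document}
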